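\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\stww}{stww}
\DeclareMathOperator{\utww}{utww}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Dq}{D_{\mathrm{qr}}}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\defin}[1]{\emph{#1}}

\title{Uniform Twin-Width of Amenable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

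\begin{abstract}
We determine the uniform twin-width of every amenable group up to a polynomial: it is equivalent to the supremum of the quasirandom degrees of the finitely generated subgroups. In particular, an amenable group has finite uniform twin-width if and only if its nontrivial finitely generated perfect subgroups have proper subgroups of bounded index. This extends a theorem of Kontogeorgiou and Miraftab on finite simple groups, and it is a twin-width counterpart of Witte Morris's theorem that amenable left-orderable groups are locally indicable. We use it to construct a two-generated torsion-free group with finite twin-width and infinite uniform twin-width. Finally, we show that every hyperbolic group has finite uniform twin-width.
\end{abstract}

\section{Introduction}

\defin{Twin-width} was defined for graphs by Bonnet, Kim, Thomass\'e and Watrigant \cite{TW1}. Whether a Cayley graph has finite twin-width does not depend on the finite generating set \cite{TW2}, so this is a property of groups. Bonnet, Geniet, Tessera and Thomass\'e \cite{BGTT} restated the property in terms of orders: a group has finite twin-width if it can be totally ordered so that each translation avoids some permutation pattern. Asking for one pattern that is avoided by all translations leads to their \defin{uniform twin-width}, written $\utww(G)$. Left-orderable groups and solvable groups have uniform twin-width at most $2$. Finiteness of the parameter survives extensions and passage to finite-index supergroups \cite{BGTT}.

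Kontogeorgiou and Miraftab \cite{KM} found an algebraic obstruction, namely quasirandomness in the sense of Gowers \cite{Gowers}. Write $\Dq(G)$ for the least dimension of a nontrivial finite-dimensional unitary representation of $G$, and put $\Dq(G)=\infty$ if there is none.

\begin{thm}[\cite{KM}]\label{thm:KM}
Every nontrivial finite group $G$ satisfies $\utww(G)=\Omega(\Dq(G)^{1/4})$. If $G$ has a faithful complex representation of dimension $d$, then $\utww(G)=O(d)$.
\end{thm}

The two bounds match up to a polynomial for finite simple groups. For an infinite group, Theorem~\ref{thm:KM} gives information only through finite subgroups. This was enough to show that the Houghton groups and Thompson's group $V$ have finite twin-width and infinite uniform twin-width. The authors of \cite{KM} asked for group-theoretic conditions under which the two finiteness properties agree.

We show that quasirandomness is an obstruction for infinite amenable groups as well, and that among amenable groups it is the only one. For a nontrivial group $G$, let
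\[
q(G):=\sup\{\Dq(H): H\leq G\text{ is nontrivial and finitely generated}\}.
\]

\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ such that every nontrivial amenable group $G$ satisfies
\[
q(G)^{c}\leq \utww(G)\leq C\,q(G).
\]
\end{thm}

Finiteness of uniform twin-width therefore has a purely algebraic description.

\begin{cor}\label{cor:index}
An amenable group has finite uniform twin-width if and only if, for some integer $m$, each of its nontrivial finitely generated perfect subgroups has a proper subgroup of index at most $m$.
\end{cor}

For instance, every infinite finitely generated simple amenable group has infinite uniform twin-width. The closest earlier result for infinite groups concerns orders in which every translation is increasing. Witte Morris \cite{WM} proved that a nontrivial finitely generated amenable group with such an order maps onto $\Z$. Theorem~\ref{thm:main} says that if the translations merely avoid a fixed pattern, then the group still maps nontrivially to a unitary group, of dimension bounded in terms of the pattern. Amenability cannot be dropped. Thompson's group $T$ has uniform twin-width $2$ \cite{KM}, while $\Dq(T)=\infty$ because finitely generated linear groups are residually finite.

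All the separating examples in \cite{KM} contain every finite alternating group. Corollary~\ref{cor:index} lets us dispense with torsion.

\begin{thm}\label{thm:torsionfree}
There is a two-generated, torsion-free, elementary amenable group with finite twin-width and infinite uniform twin-width.
\end{thm}

In the opposite direction, hyperbolic groups are known to have finite twin-width \cite{BGTT}, and we show that they never separate the two notions.

\begin{thm}\label{thm:hyperbolic}
Every hyperbolic group has finite uniform twin-width.
\end{thm}

Our exponent $c$ is very small, and we do not know its best value. We also leave open whether the group in Theorem~\ref{thm:torsionfree} can be finitely presented.

\paragraph{Methods and outline.}
Most of the work is in the lower bound of Theorem~\ref{thm:main}. In a finite group one cuts the order into a few intervals of equal size, and a random translation mixes them \cite{KM}. In an infinite group there is no uniformly random element, and there is no preferred size for the intervals.

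We solve the first problem in Section~\ref{sec:qr}. If $\Dq(G)$ is large, then matrix coefficients are concentrated along the random walk, uniformly over all representations and all large times. This builds on work of Ozawa \cite{Ozawa} and of Erschler and Ozawa \cite{EO}.

We solve the second problem in Section~\ref{sec:amenable}. As in \cite{WM}, we use an invariant measure on a space of orders. We measure intervals by the number of points they contain from a F\o lner set. Each point of that set then has a \emph{level}, the scale at which the random walk from it begins to spread out. Different points may have very different levels, and no single level need be typical. However, concentration forces the level to vary slowly. So we can pass to a F\o lner subset on which it takes fewer values, and measure again. After many repetitions the number of levels is polynomial in the twin-width, and a contradiction follows.

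Section~\ref{sec:prelim} contains the prerequisites. Theorems~\ref{thm:torsionfree} and~\ref{thm:hyperbolic} are proved in Sections~\ref{sec:tf} and~\ref{sec:hyp}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Twin-width of matrices and groups.}
Our matrices have entries in $\{0,1\}$, and their rows and columns are totally ordered. To \defin{merge} two consecutive rows or columns is to replace them by their entrywise maximum. The (strict) \defin{twin-width} $\stww(M)$ of a finite matrix is the least $t$ for which $M$ can be merged down to a single entry without any row or column ever having more than $t$ ones. For an infinite matrix we take the supremum over finite submatrices. Twin-width does not increase on passing to a submatrix, and it is unaffected by zero rows and columns.

We identify a partial bijection between ordered sets with its matrix. An increasing one has twin-width at most $2$. An \defin{$N$-grid} consists of $N$ disjoint row intervals and $N$ disjoint column intervals such that each of the $N^2$ resulting \defin{zones} contains a one. The \defin{grid number} is the supremum of such $N$.

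Given a total order on a group $G$, let $M_g$ be the matrix of $x\mapsto gx$. Then $\utww(G)$ is the minimum over all orders of $\sup_g\stww(M_g)$. It is at least $2$ when $G$ is nontrivial. The group has \defin{finite twin-width} if some order makes each $\stww(M_g)$ finite. Right translations are used in \cite{BGTT,KM}; inversion exchanges the two conventions.

\begin{lem}[{\cite[Sections 3 and 6]{BGTT}}]\label{lem:known}\leavevmode
\begin{enumerate}
\item[(a)] The twin-width and the grid number of a bijection are bounded by functions of each other.
\item[(b)] If every one in the matrix of a bijection is replaced by the matrix of a bijection, and all these matrices have twin-width at most $d$, then so does the result.
\item[(c)] A composition of two bijections of finite twin-width has finite twin-width.
\item[(d)] If $H\leq G$, then $\utww(H)\leq\utww(G)$. Finite abelian groups have uniform twin-width at most $2$.
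\end{enumerate}
\end{lem}

\paragraph{Counting with intervals.}
The first lemma adapts an argument from the grid theorem of \cite{TW1}. The second is the Hardy--Littlewood maximal inequality on a line.

\begin{lem}\label{lem:zones}
Let $M$ be a finite matrix with $\stww(M)\leq t$. Any $a$ disjoint row intervals and $b$ disjoint column intervals determine at most $2t(a+b)$ nonzero zones.
\end{lem}

\begin{proof}
Delete all rows and columns outside the intervals. By induction it suffices to find one interval that belongs to at most $2t$ nonzero zones. An interval consisting of a single row or column will do. If there is none, follow an optimal merging sequence until, for the first time, a merged row or column contains a whole interval $I$. Say that it is a row. This row has at most $t$ ones. No merged column contains a whole interval, so each meets at most two of them. Hence $I$ belongs to at most $2t$ nonzero zones.
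\end{proof}

\begin{lem}\label{lem:maximal}
Let $Y,Z$ be finite subsets of a totally ordered set, and let $\lambda>0$. At most $2|Y|/\lambda$ points of $Z$ lie in an interval $I$ with $|I\cap Y|>\lambda|I\cap Z|$.
\end{lem}

\begin{proof}
Cover these points by a minimal family of such intervals. No point lies in three members of the family, so $\sum_I|I\cap Z|\leq\sum_I|I\cap Y|/\lambda\leq 2|Y|/\lambda$.
\end{proof}

\paragraph{Random walks.}
For a finitely generated group $G$, we fix a symmetric probability measure $\mu$ whose support $S$ is finite and generates $G$, with $\mu(1)\geq\frac12$. Its $T$-th convolution power is $\mu_T$. Hilbert spaces are real. For an orthogonal representation $\pi$, the operator $P:=\sum_s\mu(s)\pi(s)$ satisfies $0\leq P\leq 1$. Hence, for positive integers $T$ and $T'$,
\begin{equation}\label{eq:spectral}
0\leq(1-P^{T'})P^{2T}\leq \frac{T'}{2T}.
\end{equation}
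For a nonempty finite set $X\subseteq G$, let $\partial_T(X)$ be the probability that $gx\notin X$, where $x\in X$ is uniform and $g\sim\mu_T$. In the regular representation, $\partial_T(X)=\ip{(1-P^T)1_X,1_X}/|X|$. So $\partial_T(X)$ is nondecreasing in $T$, and $\partial_T(X)\leq T\partial_1(X)$.

\section{Quasirandom groups}\label{sec:qr}

The following takes the place of Gowers's mixing lemma. The operator $Q$ in its proof comes from \cite{Ozawa,EO}. What we need in addition is uniformity over all representations.

\begin{prop}\label{prop:mixing}
Let $G$ be finitely generated with $\Dq(G)\geq D\geq2$. There is $n_0$ such that, for every $T\geq n_0$, every orthogonal representation $\pi$ and every unit vector $w$, independent $g,g'\sim\mu_T$ satisfy
\[
\Var\,\ip{\pi(g)w,\pi(g')w}\leq 10D^{-1/2}.
\]
\end{prop}

\begin{proof}
Let $b$ be a cocycle, so that $b(gh)=b(g)+\pi(g)b(h)$, and normalize it by $\E_{s\sim\mu}\|b(s)\|^2=1$. Define positive operators of trace $1$ by
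\[
Q:=\E_{s\sim\mu}\,b(s)\otimes b(s),\qquad Q_i:=\E_{g\sim\mu_i}\,\pi(g)Q\pi(g)^*.
\]
By the spectral theorem, the Hilbert--Schmidt norms $\|Q_i\|_2$ are nonincreasing, and $Q_i$ converges to a positive operator $Q_\infty$ that commutes with $\pi$ and has trace at most $1$.

The projection of $b$ to the invariant vectors is a homomorphism to a vector space. It vanishes, since $G$ has no nontrivial character. So the eigenspaces of $Q_\infty$ for nonzero eigenvalues are nontrivial finite-dimensional representations, and they have dimension at least $D$. Therefore $\|Q_\infty\|_2^2\leq 1/D$.

Next,
\[
\|Q_i\|_2^2=\E_{g\sim\mu_{2i}}\,\E_{s,s'\sim\mu}\,\ip{b(gs)-b(g),b(s')}^2
\]
is a polynomial in finitely many values of $\psi:=\|b(\cdot)\|^2$. As $\pi$ and $b$ vary, $\psi$ ranges over the functions conditionally of negative type with $\E_{s\sim\mu}\psi(s)=1$ \cite[Section 2.10]{BHV}. They form a compact set under pointwise convergence, because $\psi(g)\leq|g|^2/\min_S\mu$, where $|g|$ is the word length. The open sets $\{\|Q_i\|_2<2D^{-1/2}\}$ increase with $i$ and cover this set, so one of them is the whole set. Thus there is $i_0$ such that, for all $i\geq i_0$, all cocycles $b$ and all $\|u\|\leq1$,
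\begin{equation}\label{eq:cocycle}
\E_{g\sim\mu_i}\,\E_{s\sim\mu}\,\ip{\pi(g)b(s),u}^2\leq 2D^{-1/2}\,\E_{s\sim\mu}\|b(s)\|^2.
\end{equation}

Now fix $\|u\|\leq 1$, write $g=s_1\cdots s_T$, and consider the martingale $Z_i:=\ip{\pi(s_1\cdots s_i)P^{T-i}w,u}$. For $0\leq i<T$, let $b_i(s):=(\pi(s)-1)P^{T-i-1}w$. This is a cocycle, and
\[
E_i:=\E_{s\sim\mu}\|b_i(s)\|^2=2\ip{(1-P)P^{2(T-i-1)}w,w},\qquad \sum_iE_i\leq2.
\]
Since a variance is at most a second moment, $\E(Z_{i+1}-Z_i)^2\leq\E\ip{\pi(s_1\cdots s_i)b_i(s_{i+1}),u}^2$. For $i\geq i_0$ this is at most $2D^{-1/2}E_i$, by \eqref{eq:cocycle}. For $i<i_0<T$ it is at most $E_i\leq1/(T-i_0)$, by \eqref{eq:spectral}. Hence, for all large $T$,
\[
\Var\,\ip{\pi(g)w,u}\leq 4D^{-1/2}+\frac{i_0}{T-i_0}\leq5D^{-1/2}.
\]
Apply this with $u=\pi(g')w$ and with $u=P^Tw$, and use the law of total variance.
\end{proof}

\section{Amenable groups}\label{sec:amenable}

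We begin with the upper bound. The next lemma follows the proof of the Burns--Hale criterion for orderability \cite{BH}, and it holds for all groups.

\begin{lem}\label{lem:local}
Let $d\geq2$. If every nontrivial finitely generated subgroup of $G$ has a nontrivial quotient of uniform twin-width at most $d$, then $\utww(G)\leq d$.
\end{lem}

\begin{proof}
We claim that any nonempty finite sets $F_1,\dots,F_m\subseteq G$ can be ordered, each separately, so that every partial bijection $x\mapsto gx$ from some $F_i$ to some $F_j$ has twin-width at most $d$. We use induction on $\sum_i(|F_i|-1)$, the case of singletons being trivial.

After translating the sets, we may assume that each contains $1$. Let $H$ be the subgroup they generate. Let $\phi$ map $H$ onto a nontrivial group that is ordered so as to witness uniform twin-width at most $d$. Split each $F_i$ into its intersections with the fibres of $\phi$. At least one set is split properly, so induction applies to the family of all pieces. Order $F_i$ first by the value of $\phi$ and then within the pieces. If $gF_i$ meets $F_j$, then $g\in H$. The map $x\mapsto gx$ is then obtained from a submatrix of $M_{\phi(g)}$ by substituting maps between pieces. Lemma~\ref{lem:known}(b) proves the claim.

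The case $m=1$ gives an order on each finite subset of $G$, and compactness gives the required order on $G$.
\end{proof}

\begin{lem}\label{lem:quotient}
Let $H$ be a nontrivial finitely generated perfect amenable group with $\Dq(H)\leq d$. Then $H$ has a nontrivial finite quotient with a faithful complex representation of dimension at most $d$.
\end{lem}

\begin{proof}
Let $\bar H\leq U(d)$ be a nontrivial image of $H$. It is virtually solvable by the Tits alternative \cite{Tits}, so the identity component of its closure is a torus. The group $\bar H$ permutes the weight spaces of this torus. If it does so nontrivially, we obtain a nontrivial quotient inside $\Sym(d)$. Otherwise the torus commutes with $\bar H$, so the centre of $\bar H$ has finite index. Then $\bar H=[\bar H,\bar H]$ is finite by Schur's theorem.
\end{proof}

The lower bound is the following statement.

\begin{thm}\label{thm:lower}
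There is an absolute constant $C_0$ such that every nontrivial finitely generated amenable group $G$ with $\utww(G)=t<\infty$ satisfies $\Dq(G)<(4t)^{C_0}$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:index}, assuming Theorem~\ref{thm:lower}]
Subgroups of $G$ are amenable, so Theorem~\ref{thm:lower} and Lemma~\ref{lem:known}(d) give $q(G)\leq(4\utww(G))^{C_0}\leq\utww(G)^{3C_0}$.

A finitely generated subgroup that is not perfect has a quotient of prime order. A nontrivial perfect one has a nontrivial quotient of uniform twin-width $O(q(G))$, by Lemma~\ref{lem:quotient} and Theorem~\ref{thm:KM}. Lemma~\ref{lem:local} now gives the upper bound.

For the corollary, note that $\Dq(H)=1$ if $H$ is not perfect, and that $\Dq(H)\leq m$ if $H$ has a proper subgroup of index at most $m$. Conversely, by Jordan's theorem, the quotient in Lemma~\ref{lem:quotient} has an abelian subgroup of index bounded in terms of $d$. That subgroup is proper because $H$ is perfect.
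\end{proof}

The rest of the section proves Theorem~\ref{thm:lower}. Put
\[
k:=4t\geq 8,\qquad \theta:=\frac1{64k^2},\qquad \eta:=\frac{\theta}{1000k},\qquad D:=k^{C_0},
\]
and suppose that $\Dq(G)\geq D$. We choose $C_0$ at the very end. Until then we use only that $640k^2D^{-1/2}<\theta/4$.

Since $|G|\geq D$, we can fix $n\geq n_0$, with $n_0$ from Proposition~\ref{prop:mixing}, such that
\begin{equation}\label{eq:n}
\mu_{2n}(1)\leq 2/D\qquad\text{and}\qquad 64k/n<\min\nolimits_S\mu.
\end{equation}
Let $B:=S^n$. By amenability, fix a nonempty finite set $\Phi\subseteq G$ with $|\Phi g\,\triangle\,\Phi|\leq\eta^2|\Phi|$ for all $g\in B$.

\paragraph{Random orders.}
The group $G$ acts on the compact space of its total orders, where $gx<_{g\xi}gy$ means $x<_\xi y$. Let $\Xi$ be the orbit closure of an order that witnesses $\utww(G)=t$. By amenability, $\Xi$ carries an invariant probability measure $\nu$. For all $\xi,\xi'\in\Xi$ we have the following.
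\begin{equation}\label{eq:sparse}
\begin{gathered}
\text{Among $a$ disjoint $\xi$-intervals and $b$ disjoint $\xi'$-intervals,}\\
\text{there are at most $2t(a+b)$ intersecting pairs.}
\end{gathered}
\end{equation}
Indeed, choose a point in each nonempty intersection. On these finitely many points, $\xi$ and $\xi'$ agree with translates of the witnessing order. So the identity map between the two orders is a submatrix of some $M_g$, and Lemma~\ref{lem:zones} applies.

\paragraph{Rulers, blocks and levels.}
Let $X\subseteq G$ be finite and nonempty. We measure intervals with one of two random sets $Y$, called the \defin{rulers} of $X$. Each has a nonrandom size.
\begin{itemize}
\item The \defin{thick ruler} is $Y=\gamma^{-1}\Phi BX$, where $\gamma\in\Phi$ is uniform. It always contains $BX$, and $|Y|\leq|\Phi B|\,|X|$.
\item The \defin{thin ruler} is $Y=X$.
\end{itemize}

Fix a ruler. A \defin{sample} $\omega=(\xi,Y,U)$ consists of an order $\xi\sim\nu$, a value of the ruler, and a Haar-random $2$-adic integer $U$, all independent. For $i\geq0$ let $U_i\in[0,2^i)$ be the residue of $U$ modulo $2^i$. For $x\in G$ let $\rk(x):=|\{y\in Y:y<_\xi x\}|$. The \defin{$i$-blocks} of $\omega$ are the nonempty fibres of the map
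\[
x\mapsto\lfloor(\rk(x)+U_i)/2^i\rfloor .
\]
They partition $G$ into at most $|Y|/2^i+2$ intervals of $\xi$, each containing at most $2^i$ points of $Y$. Every $(i+1)$-block is a union of at most two $i$-blocks. We write $x\sim_iy$ if $x$ and $y$ lie in the same $i$-block. Given $\xi$ and $Y$, this happens with probability
\begin{equation}\label{eq:tent}
\max\{0,\;1-|\rk(x)-\rk(y)|/2^i\}.
\end{equation}

For $x\in X$, with $g,g'\sim\mu_T$ and the sample all independent, define
\[
c_T(x,i):=\Pr(gx\sim_ig'x),\qquad j(x):=\min\{i\geq0:c_n(x,i)\geq\theta\}.
\]
We call $j(x)$ the \defin{level} of $x$. The function $c_T(x,i)$ is nondecreasing in $i$, and \eqref{eq:tent} gives $0\leq j(x)\leq\log_2|Y|+2$.

\paragraph{Blocks as matrix coefficients.}
Extend each $\xi\in\Xi$ to $G\sqcup\N$ by placing $\N$ after $G$, and let $G$ fix $\N$ pointwise. Then $G$ acts orthogonally on $\mathcal H:=L^2(\Xi,\nu;\ell^2(G\sqcup\N))$, through both $\Xi$ and $G\sqcup\N$.

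For finite $Z\subseteq G$ and $x\in G$, let $W_i(\xi,Z,x)$ consist of the first $2^i$ elements of $Z\sqcup\N$ that are $\geq_\xi x$. Let $f^Z_i(x)\in\mathcal H$ be the unit vector $\xi\mapsto2^{-i/2}\,1_{W_i(\xi,Z,x)}$. Then $g\cdot f_i^Z(x)=f_i^{gZ}(gx)$.

For the thin ruler, put $f_i:=f_i^X$, and let $\pi$ be the representation on $\mathcal H$. For the thick ruler, put
\[
f_i(x):=|\Phi|^{-1/2}\sum_{\gamma\in\Phi}f_i^{\gamma^{-1}\Phi BX}(x)\otimes\delta_\gamma\in\mathcal H\otimes\ell^2(G),
\]
and let $\pi(g)$ act on the second factor by $\delta_\gamma\mapsto\delta_{\gamma g^{-1}}$. In both cases \eqref{eq:tent} gives
\begin{equation}\label{eq:gram}
\ip{f_i(x),f_i(y)}=\Pr(x\sim_iy),\qquad\text{and so}\qquad \sqrt{c_T(x,i)}=\|\E_{g\sim\mu_T}f_i(gx)\|.
\end{equation}
The maps $f_i$ are not exactly equivariant, so for $g\sim\mu_T$ we define
\[
\err(x,g):=\sup_i\|f_i(gx)-\pi(g)f_i(x)\|,\qquad \eps_T(x):=\E\,\err(x,g)+\Pr(gx\notin Y).
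\]

\begin{lem}\label{lem:errors}
For the thick ruler, $\err(x,g)\leq\eta$ and $\eps_n(x)\leq\eta$ for all $x\in X$ and $g\in B$. For the thin ruler, the average of $\eps_T(x)$ over $x\in X$ is at most $5\,\partial_T(X)^{1/4}$.
\end{lem}

\begin{proof}
For the thick ruler, $\pi(g)f_i(x)$ is given by the sum that defines $f_i(gx)$, but taken over $\Phi g^{-1}$. So $\err(x,g)^2=|\Phi g^{-1}\triangle\,\Phi|/|\Phi|$.

For the thin ruler, fix $\xi$, $g$ and $\lambda>0$. Call $z\in gX$ \emph{exceptional} if $z\notin X$, or if some interval $I\ni z$ has $|I\cap(X\triangle gX)|>\lambda|I\cap X\cap gX|$. By Lemma~\ref{lem:maximal}, there are at most $(1+4/\lambda)|gX\sm X|$ exceptional points.

Suppose that $z\in gX$ is not exceptional, and let $W:=W_i(\xi,X,z)$ and $W':=W_i(\xi,gX,z)$. Assume $\max W\leq\max W'$, the other case being symmetric. With $I:=[z,\max W]\cap G$, we have $W\sm W'\subseteq I\cap(X\triangle gX)$ and $|I\cap X|\leq2^i$. Hence $|W\triangle W'|=2|W\sm W'|\leq2\lambda2^i$ for every $i$.

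Write $\partial:=\partial_T(X)$. It follows that the average of $\err(x,g)^2$ over $x\in X$ and $g\sim\mu_T$ is at most $2\lambda+2(1+4/\lambda)\partial$. Letting $\lambda$ tend to $\sqrt\partial$ bounds this by $12\sqrt\partial$. Finally, the average of $\Pr(gx\notin X)$ is $\partial$.
\end{proof}

\paragraph{Using the twin-width.}
Fix an integer $L\geq1$. An $i$-block of $\omega$ is \defin{crowded} if, with probability more than $\frac12$, it meets more than $k$ of the $(i+L)$-blocks of an independent sample $\omega'$. Let $\beta_T(x,i)$ be the probability that $gx$ lies both in $Y$ and in a crowded $i$-block, where $g\sim\mu_T$.

\begin{lem}\label{lem:crowded}
For all $T$ and $i$, we have $\sum_{x\in X}\beta_T(x,i)\leq6|Y|2^{-L}$.
\end{lem}

\begin{proof}
Fix $\omega$ and $\omega'$. Let $b$ be the number of $(i+L)$-blocks of $\omega'$, and suppose that $a$ of the $i$-blocks of $\omega$ meet more than $k$ of them. By \eqref{eq:sparse}, $4ta\leq2t(a+b)$, so $a\leq b$. If $2^{i+L}>|Y|$, then $b<k$ and $a=0$. Otherwise $b\leq3|Y|2^{-i-L}$.

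By Markov's inequality over $\omega'$, the sample $\omega$ has at most $6|Y|2^{-i-L}$ crowded $i$-blocks. They contain at most $6|Y|2^{-L}$ points of $Y$. The lemma follows because $x\mapsto gx$ is injective.
\end{proof}

The next lemma is the only place where Proposition~\ref{prop:mixing} is used.

\begin{lem}\label{lem:jump}
Suppose that $T\geq n$, $\eps_T(x)\leq\eta$, $\beta_T(x,i)\leq\eta$ and $c_T(x,i+L)\leq\frac1{4k}$. Then
\[
\text{\rm(a)}\quad c_T(x,i)<\frac\theta2,\qquad\qquad
\text{\rm(b)}\quad c_T(x,i+L+1)\leq\frac\theta4+2^{L+1}\cdot640k^2D^{-1/2}.
\]
\end{lem}

\begin{proof}
Let $g,g'\sim\mu_T$ and $\omega$ be independent. Call $g$ \emph{admissible} for $\omega$ if $\err(x,g)\leq\frac1{64k}$ and the $i$-block of $gx$ is not crowded. This fails with probability at most $64k\eta+\eta\leq\theta/8$. Let $\mathcal E$ be the event that $g$ and $g'$ are admissible and $gx\sim_ig'x$, and let $p:=\Pr(\mathcal E)$.

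Put $\kappa(g,g'):=\ip{f_{i+L}(gx),f_{i+L}(g'x)}$. This is the probability that $gx$ and $g'x$ share an $(i+L)$-block of an independent sample $\omega'$. With probability at least $\frac12$, a given uncrowded block is cut by $\omega'$ into at most $k$ pieces. Applying the Cauchy--Schwarz inequality in each such block gives
\[
\E[1_{\mathcal E}\,\kappa]\geq\frac p{2k}.
\]

Now let $w:=f_{i+L}(x)$ and $\varphi(g,g'):=\ip{\pi(g)w,\pi(g')w}$. We have $|\kappa-\varphi|\leq\err(x,g)+\err(x,g')$, so $\E\varphi\leq\frac1{4k}+2\eta$. On the event $\mathcal E$ we therefore have
\[
\kappa\leq\varphi+\frac1{32k}\leq\frac3{8k}+|\varphi-\E\varphi|.
\]
By Cauchy--Schwarz and Proposition~\ref{prop:mixing}, $\frac p{2k}\leq\frac{3p}{8k}+(10D^{-1/2}p)^{1/2}$. Hence $p\leq640k^2D^{-1/2}<\theta/4$.

Part (a) follows from $c_T(x,i)\leq p+\theta/4$. Each $(i+L+1)$-block consists of at most $2^{L+1}$ of the $i$-blocks. So Cauchy--Schwarz, applied to the admissible elements, gives $c_T(x,i+L+1)\leq2^{L+1}p+\theta/4$. This is (b).
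\end{proof}

\paragraph{Levels vary slowly.}
Let $R$ be a power of $2$ and let $m\geq0$ be an integer. Put
\[
L:=10\log_2R,\qquad V:=(m+1)L,
\]
and assume that
\begin{equation}\label{eq:standing}
R\geq1/\eta,\qquad |Y|\leq R|X|,\qquad (m+2)L\leq R.
\end{equation}
A point $x\in X$ is \defin{regular} if, for each $T\in\{n,2n,4n,\dots,2^mn\}$, we have $\eps_T(x)\leq\eta$, and also $\beta_T(x,i)\leq\eta$ for all $i\geq0$ with $|i-j(x)|\leq R$.

Consider the points of $X$ whose level lies in a given set of $R$ consecutive integers. Their conditions on $\beta$ involve at most $3R$ values of $i$ and $R$ values of $T$. By Lemma~\ref{lem:crowded} and Markov's inequality, the number of these points that violate a condition on $\beta$ is at most
\begin{equation}\label{eq:irregular}
3R^2\cdot6|Y|2^{-L}/\eta\leq|X|/R^2.
\end{equation}

\begin{lem}\label{lem:slow}
Let $x$ be regular.
\begin{enumerate}
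\item[(a)] We have $c_n(x,j(x)+L)>\frac1{4k}$, and $c_n(x,i)<\theta/2$ whenever $0\leq i<j(x)-L$.
\item[(b)] For $g\sim\mu_{T'}$, the probability that $gx$ is regular and $j(gx)>j(x)+V$ is at most
\[
\frac{64kT'}{2^mn}+\Pr\Bigl(\err(x,g)>\frac1{64k}\Bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For (a), apply Lemma~\ref{lem:jump}(a) with $i=j(x)$, and with $i=j(x)-L-1$ if this is nonnegative.

For (b), note that $\sqrt{c_T(x,i)}$ is within $\eps_T(x)$ of $\|P^Tf_i(x)\|$, by \eqref{eq:gram}. Also, $\|P^{2T}w\|\geq\ip{P^{2T}w,w}=\|P^Tw\|^2$ for every unit vector $w$. So if $T\in\{n,\dots,2^{m-1}n\}$ and $c_T(x,i)>\frac1{4k}$, then
\[
\sqrt{c_{2T}(x,i)}\geq\frac1{4k}-3\eta\geq\sqrt\theta.
\]
When $|i-j(x)|\leq R$, Lemma~\ref{lem:jump}(a) then gives $c_{2T}(x,i+L)>\frac1{4k}$. Starting from (a) and doubling the time $m$ times, we obtain $c_T(x,i)>\frac1{4k}$ for $T:=2^mn$ and $i:=j(x)+V$.

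Let $w:=f_i(x)$ and $v:=P^Tw/\|P^Tw\|$. For every $g$,
\[
\|P^n\pi(g)w\|\geq\|P^T\pi(g)w\|\geq\ip{w,\pi(g^{-1})P^Tv}\geq\|P^Tw\|-\|(\pi(g^{-1})-1)P^Tv\|.
\]
For $g\sim\mu_{T'}$, the last norm has mean square $2\ip{(1-P^{T'})P^{2T}v,v}\leq T'/T$, by \eqref{eq:spectral}. So it is at most $\frac1{8\sqrt k}$ except with probability $64kT'/T$. If this bound holds, $\err(x,g)\leq\frac1{64k}$ and $gx$ is regular, then
\[
\sqrt{c_n(gx,i)}\geq\Bigl(\frac1{2\sqrt k}-\eta\Bigr)-\frac1{8\sqrt k}-\frac1{64k}-\eta\geq\sqrt\theta.
\]
Thus $j(gx)\leq i$.
\end{proof}

\paragraph{Reducing the number of levels.}
We now restrict $X$ to a short range of levels. We must also control what happens to the levels when the smaller set supplies the ruler.

\begin{lem}\label{lem:descent}
Assume \eqref{eq:standing}. Let $X_0\subseteq X$ be a set of regular points whose levels lie among $R$ consecutive integers, with $|X\sm X_0|\leq\delta|X|$ and $\delta\leq\frac12$. Let $T'$ and $\ell$ be positive integers. For uniform $x\in X$ and $g\sim\mu_{T'}$, put
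\[
\rho:=\Pr\bigl(x\in X_0,\ gx\in X_0,\ j(gx)>j(x)+V\bigr).
\]
Then there is a nonempty set $X'\subseteq X_0$ with the following properties.
\begin{enumerate}
\item[(a)] $\displaystyle\partial_{T'}(X')\leq\frac{\partial_{T'}(X)+\delta+2\rho+V/\ell}{1-\delta-1/R}$.
\item[(b)] Let $Y'$ be either ruler of $X'$, and assume $|Y'|\leq R|X'|$. Consider the points $x\in X'$ with $\Pr_{g\sim\mu_n}(gx\notin Y')\leq\eta$. With at most $|X'|/R^2$ exceptions, their levels with respect to $Y'$ lie among $\ell+4L$ consecutive integers.
\end{enumerate}
\end{lem}

\begin{proof}
Cut $\Z$ into intervals of $\ell$ integers with a uniformly random offset. Divide $X_0$ into classes according to the interval that contains $j(x)$. If $x\in X_0$ and $gx$ is not in the class of $x$, then one of four things happens: $gx\notin X$; or $gx\in X\sm X_0$; or the two levels differ by more than $V$; or a cut separates two levels that differ by at most $V$. Since $\mu$ is symmetric, for some offset the classes $Z$ satisfy
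\[
\sum_Z|Z|\,\partial_{T'}(Z)\leq\bigl(\partial_{T'}(X)+\delta+2\rho+V/\ell\bigr)|X|.
\]
There are at most $R$ nonempty classes. So those of size at least $|X|/R^2$ contain at least $(1-\delta-1/R)|X|$ points in total, and one of them satisfies (a). Call it $X'$. Note that $|Y|\leq R^3|X'|$.

For (b), let $(Y_1,Y_2)$ be $(Y,Y')$ or $(Y',Y)$, and write $c^{(1)},c^{(2)}$ for the corresponding functions $c_n$. We sample the two rulers with the same order $\xi$ and with independent offsets. For $g\sim\mu_n$, let $\mathcal B_x$ be the event that $gx\in Y_1$ and some interval $I\ni gx$ has $|I\cap Y_2|>\eta2^L|I\cap Y_1|$. By Lemma~\ref{lem:maximal},
\[
\sum_{x\in X'}\Pr(\mathcal B_x)\leq\frac{2|Y_2|}{\eta2^L}.
\]
So $\Pr(\mathcal B_x)\leq\eta$ for both choices of $(Y_1,Y_2)$, except for at most $4R^3|X'|/(\eta^22^L)\leq|X'|/R^2$ points $x\in X'$.

Let $x$ be a point as in (b) that is not one of these exceptions. As $x$ is regular, $\Pr(gx\notin Y_1)\leq\eta$ for both choices. If $gx\sim_ig'x$ for the ruler $Y_1$, then the closed interval between these two points contains at most $2^i$ points of $Y_1$. If moreover $gx\in Y_1$ and $\mathcal B_x$ fails, then it contains at most $\eta2^{i+L}$ points of $Y_2$. By \eqref{eq:tent},
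\[
c^{(2)}(x,i+L)\geq c^{(1)}(x,i)-3\eta\qquad\text{for every }i.
\]

Let $j'(x)$ be the level with respect to $Y'$. Take $Y_1=Y$ and $i=j(x)+L$. The first half of Lemma~\ref{lem:slow}(a) gives $j'(x)\leq j(x)+2L$. Next take $Y_1=Y'$ and $i=j'(x)$. The second half gives $j'(x)\geq j(x)-2L$. Since $j$ takes at most $\ell$ consecutive values on $X'$, part (b) follows.
\end{proof}

We iterate Lemma~\ref{lem:descent} in two stages. The errors of the thick ruler do not depend on $X$, so it can be used any number of times. However, it requires $R\geq|\Phi B|$, a bound that depends on $G$. The thin ruler then brings $R$ down to a power of $k$.

From now on, $r$ denotes a number of the form $2^{16^a}$ with $a\in\N$. We call $X$ \defin{$r$-narrow} if $\partial_{nr}(X)\leq1/r$ and, for the thin ruler, the levels of all but $|X|/r$ points lie among $r^8$ consecutive integers.

\begin{lem}\label{lem:stage1}
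For every sufficiently large $r$ there is an $r$-narrow set.
\end{lem}

\begin{proof}
Take $r$ large compared with $n$, $1/\eta$ and $|\Phi B|$. By amenability there is a finite set $F$ with $\partial_1(F)\leq r^{-8}$. Choose $R$ of the form $r^{8\cdot2^a}$, with $a\geq1$, so that $R\geq\log_2|\Phi BF|+3$. Then $X=F$ has the following property.
\begin{quote}
$(\ast_R)$\quad For the thick ruler, the levels of all but $|X|/R$ points of $X$ lie among $R$ consecutive integers.
\end{quote}

Suppose that $X$ satisfies $(\ast_R)$, where $R\geq r^{16}$. Take $m=0$, $T'=1$ and $\ell=\sqrt R/2$. Then \eqref{eq:standing} holds. By Lemma~\ref{lem:errors} and \eqref{eq:irregular}, we can take $\delta=2/R$ in Lemma~\ref{lem:descent}. By Lemmas~\ref{lem:errors} and~\ref{lem:slow}(b), for regular $x$ the probability in Lemma~\ref{lem:slow}(b) is at most $64k/n$. By \eqref{eq:n} this is less than the mass of any element of $S$, so the probability is zero. Hence $\rho=0$.

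As $\ell+4L\leq\sqrt R$, we obtain a set $X'$ that satisfies $(\ast_{\sqrt R})$, with
\[
\partial_1(X')\leq\frac{\partial_1(X)+2/R+2L/\sqrt R}{1-3/R}\leq\partial_1(X)+R^{-1/3}.
\]
Repeat this step, making the last application with $R=r^{16}$. The final set $X'$ has
\[
\partial_1(X')\leq r^{-8}+\sum_{a\geq1}r^{-8\cdot2^a/3}\leq r^{-4},
\]
so $\partial_{nr}(X')\leq nr^{-3}\leq1/r$. In the last application, use Lemma~\ref{lem:descent}(b) with the thin ruler of $X'$. The levels then lie among $r^8$ consecutive integers, outside a proportion $\partial_n(X')/\eta+r^{-32}\leq1/r$ of the points.
\end{proof}

\begin{lem}\label{lem:stage2}
There is an absolute constant $C_1$ with the following property. Let $r\geq k^{C_1}$ and let $X$ be $r$-narrow. Use the thin ruler, with $R=r^8$ and $m=\log_2r$. Then \eqref{eq:standing} holds, $X$ has a regular point, and $X$ has an $r^{1/16}$-narrow subset.
\end{lem}

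\begin{proof}
Recall that $1/\eta=64000k^3$. Each estimate below holds once $C_1$ is a large enough absolute constant, and so does \eqref{eq:standing}.

By Lemma~\ref{lem:errors}, the average of $\eps_T$ is at most $5r^{-1/4}$ for each $T\leq2^mn=nr$. Together with \eqref{eq:irregular}, this provides a set $X_0$ as in Lemma~\ref{lem:descent} that omits a proportion at most
\[
\frac1r+\frac1{R^2}+\frac{5(m+1)r^{-1/4}}\eta\leq r^{-1/5}=:\delta.
\]
In particular, there is a regular point.

Put $r':=r^{1/16}$, $T':=nr'$ and $\ell:=r^{1/4}$. Lemma~\ref{lem:slow}(b) and Markov's inequality give
\[
\rho\leq64kr'/r+320kr^{-1/4}\leq r^{-1/5}.
\]
Also $V/\ell\leq r^{-1/5}$, since $V=O(\log^2r)$. So Lemma~\ref{lem:descent}(a) gives a set $X'$ with $\partial_{nr'}(X')\leq r^{-1/8}=(r')^{-2}$. By Lemma~\ref{lem:descent}(b), its levels for the thin ruler lie among $\ell+4L\leq(r')^8$ consecutive integers, outside a proportion $(r')^{-2}/\eta+R^{-2}\leq1/r'$ of the points. Thus $X'$ is $r'$-narrow.
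\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $r$ be the least number of the form $2^{16^a}$ that is at least $k^{C_1}$, so that $r\leq k^{16C_1}$. Lemma~\ref{lem:stage1} and repeated use of Lemma~\ref{lem:stage2} give an $r$-narrow set $X$ and a regular point $x\in X$ for the thin ruler. Here $2^L=r^{80}\leq k^{1280C_1}$. We can therefore choose the absolute constant $C_0$ so that, in addition to our earlier assumption on $D$,
\[
2^{L+1}/D<\theta/2\qquad\text{and}\qquad2^{L+1}\cdot640k^2D^{-1/2}<\frac1{8k}.
\]

An $L$-block contains at most $2^L$ points of $X$. By Cauchy--Schwarz and \eqref{eq:n},
\[
c_n(x,L)\leq2\eps_n(x)+2^L\mu_{2n}(1)<\theta,
\]
so $j(x)>L$. Let $i'$ be the largest integer with $c_n(x,i')\leq\frac1{4k}$. By the definition of $j(x)$ and Lemma~\ref{lem:slow}(a), we have $j(x)-1\leq i'<j(x)+L$. Hence $i:=i'-L$ is nonnegative and within $R$ of $j(x)$. Lemma~\ref{lem:jump}(b) now gives
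\[
c_n(x,i'+1)\leq\frac\theta4+\frac1{8k}<\frac1{4k},
\]
which contradicts the choice of $i'$.
\end{proof}

\section{Torsion-free groups}\label{sec:tf}

We first build torsion-free groups that have large uniform twin-width but are generated by elements of small twin-width. We use the following consequence of Lemma~\ref{lem:known}(b). If bijections $\sigma_i$ of ordered sets $Z_i$ have twin-width at most $d$, then so does the coordinatewise map on the lexicographic product $Z_1\times Z_2\times\cdots$. Indeed, the points of a finite set are distinguished by finitely many coordinates.

\begin{lem}\label{lem:bieberbach}
There is a constant $d$ such that, for each $m\geq5$, there is a finitely generated, torsion-free, virtually abelian, perfect group $E_m$ with the following properties.
\begin{enumerate}
\item[(a)] Every simple quotient of $E_m$ is isomorphic to $\Alt(m)$.
\item[(b)] For some order on $E_m$, a finite set of elements $g$ with $\stww(M_g)\leq d$ generates $E_m$.
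\end{enumerate}
\end{lem}

\begin{proof}
Write $\Alt(m)=F/N$ with $F$ free of finite rank. The group $E:=F/[N,N]$ is torsion-free \cite{Higman}, and $A:=N/[N,N]$ is an abelian normal subgroup of finite index. As $\Alt(m)$ is perfect, $E=E''A$. So $E/E''$ is abelian, and $E_m:=E'$ is perfect. It is finitely generated, and it maps onto $\Alt(m)$ with free abelian kernel $A_m$. A simple quotient of $E_m$ is nonabelian, so $A_m$ has trivial image in it. This proves (a).

Write $\bar x$ for the image of $x\in E_m$ in $\Alt(m)$. Order $E_m$ first by the lexicographic order of $(\bar x(1),\dots,\bar x(m))$. Within each coset $xA_m$, use the left translate of a fixed invariant order on $A_m$. Left translations are increasing on each coset. By the observation above and Lemma~\ref{lem:known}(b), $\stww(M_g)$ is at most the maximum of $2$ and the twin-width of $\bar g$ as a permutation of $\{1,\dots,m\}$.

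Take as generators a basis of $A_m$ and lifts of the $3$-cycles. Their images move at most three points, so they have grid number at most $4$. Lemma~\ref{lem:known}(a) gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsionfree}]
Let $H:=\bigoplus_{m\geq5}E_m$. It is torsion-free, perfect and elementary amenable. A proper subgroup of index $l$ in $E_m$ yields a simple quotient of order at most $l!$, so $l!\geq m!/2$. By Corollary~\ref{cor:index}, $\utww(H)=\infty$.

Order $H$ lexicographically, and let $h_1,h_2,\dots$ list the generators of all the groups $E_m$ given by Lemma~\ref{lem:bieberbach}(b). Each $h_i$ acts on $H$ with twin-width at most $d$. We now use the embedding of Neumann and Neumann \cite{NN}. Define $f\colon\Z\to H$ by $f(2^i)=h_i$ for $i\geq1$, and $f(z)=1$ elsewhere. Let
\[
\Gamma:=\ip{f,\tau}\leq H^{\Z}\rtimes\ip{\tau},
\]
where $\tau$ is the shift. This group is torsion-free.

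The supports of two distinct shifts of $f$ share at most one point. Let $f_i$ be the shift of $f$ that moves $2^i$ to $0$. Then $[f_i,f_j]$ equals $[h_i,h_j]$ at $0$ and is trivial elsewhere. Conjugating by the elements $f_l$ shows that $\Gamma$ contains $[H,H]=H$ in coordinate $0$. So $\Gamma$ contains $\bigoplus_\Z H$, and the quotient by this subgroup is metabelian. Thus $\Gamma$ is elementary amenable, and $\utww(\Gamma)=\infty$ by Lemma~\ref{lem:known}(d).

Finally, write the elements of $\Gamma$ as $\tau^z\phi$ with $\phi\in H^\Z$. Order them first by $z$, and then lexicographically by $\phi$ along some enumeration of $\Z$. Left multiplication by $\tau$ is increasing. Left multiplication by $f$ fixes $z$ and multiplies each coordinate of $\phi$ by $1$ or by some $h_i$, so it has twin-width at most $d$. The inverses of these maps have the same twin-width. By Lemma~\ref{lem:known}(c), every translation has finite twin-width.
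\end{proof}

\section{Hyperbolic groups}\label{sec:hyp}

\begin{proof}[Proof of Theorem~\ref{thm:hyperbolic}]
Fix a Cayley graph of the hyperbolic group $G$, with metric $d$. Choose an integer $\delta$ such that geodesic triangles are $\delta$-thin in the tripod sense \cite[III.H.1]{BrH}. Implied constants depend only on this graph.

Choose a geodesic spanning tree $\mathcal T_1$ rooted at $o:=1$. Let $<_1$ be a depth-first order of $\mathcal T_1$, so that each vertex together with its descendants forms an interval. Given $g\in G$, let $\mathcal T_2$, $o'$ and $<_2$ be the translates of $\mathcal T_1$, $o$ and $<_1$ by $g$. By Lemma~\ref{lem:known}(a), it suffices to bound $N$, independently of $g$, whenever there are $N\geq2$ disjoint $<_1$-intervals and $N$ disjoint $<_2$-intervals such that each of the former meets each of the latter. Choose one point in each of the $N^2$ intersections. Let $I_1,\dots,I_N$ and $J_1,\dots,J_N$ be the sets of chosen points in the intervals of the two families.

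Put $h(x):=\frac12\bigl(d(x,o)+d(x,o')-d(o,o')\bigr)$. A step towards the root in either tree decreases $h$ by $0$, $\frac12$ or $1$. Let $s\leq h(x)$. By thinness, the $s$-th ancestors of $x$ in the two trees are within $\delta$ of each other. Hence both have $h$-value between $h(x)-s$ and $h(x)-s+\delta/2$.

Let $r\geq r_0:=\delta+2$ be an integer. An \defin{$r$-cone} of $\mathcal T_i$ is a component of the forest induced on $\{h\geq r\}$. It consists of a \defin{top} vertex, which has $h<r+1$, and all the descendants of that vertex. The \defin{$r$-parts} of $\mathcal T_i$ are its $r$-cones and the remaining singletons, each singleton being its own top. They are $<_i$-intervals. If $h(x)\geq r$, then in either tree the top of the $r$-cone of $x$ is its $s$-th ancestor, where $s=h(x)-r+O(1)$ and $s\leq h(x)$. Consequently there is $b=O(1)$ with the following properties.
\begin{enumerate}
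\item[(i)] Each $r$-cone of one tree meets at most $b$ of the $(r+1)$-parts of the other.
\item[(ii)] Let $v_i(x)$ be the top of the $r_0$-part of $x$ in $\mathcal T_i$. The \defin{heights}
\[
\ell_1(x):=d(o,v_1(x))\qquad\text{and}\qquad\ell_2(x):=d(o,o')-d(o',v_2(x))
\]
differ by at most $b$.
\item[(iii)] Each tree has at most $b$ of its $r_0$-parts at any given height.
\end{enumerate}
For (i), the tops of all the parts involved lie within $O(1)$ of the top of the cone. For (ii), we have $d(v_1(x),v_2(x))=O(1)$ and $\ell_2(x)=d(o,v_2(x))-2h(v_2(x))$. For (iii), the tops have $h<r_0+1$, so they lie within $O(1)$ of a geodesic from $o$ to $o'$.

Suppose first that some $I_a$ lies in an $r$-cone of $\mathcal T_1$, or some $J_a$ lies in an $r$-cone of $\mathcal T_2$, with $r\geq r_0$. Take $r$ as large as possible, and say that the set is $I_a$. No $(r+1)$-part of $\mathcal T_2$ contains a whole set of the second family, so each meets at most two of them. By (i), $N\leq2b$.

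Otherwise, each $r_0$-part meets at most two sets of its own family. The tops of the $r_0$-parts of $\mathcal T_1$ are closed under taking ancestors. So by (iii), each set $\{\ell_1\geq\ell\}$ is a union of at most $b$ intervals of $<_1$, and at most $2b$ of the sets $I_a$ meet both it and its complement. Also, $\ell_1$ is constantly equal to $\ell$ on at most $2b$ of these sets. Hence each integer lies in the convex hull of $\ell_1(I_a)$ for at most $6b$ values of $a$. The same holds for the convex hulls of the sets $\ell_2(J_a)$.

Among these $2N$ hulls, take one whose right endpoint $\ell$ is least. By symmetry, suppose that it comes from the first family. By (ii), each hull from the second family contains one of $\ell,\ell+1,\dots,\ell+b$. Therefore $N\leq6b(b+1)$.
\end{proof}

\end{document}
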